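\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Conjugacy of Brouwer homeomorphisms]{Conjugacy of Brouwer homeomorphisms is a complete orbit equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the orbit equivalence relation of every Borel action of a Polish group is Borel reducible to topological conjugacy of fixed point free, orientation preserving $C^\infty$ diffeomorphisms of the plane.
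\end{abstract}

\maketitle

\section{Introduction}

A {\bf Brouwer homeomorphism} is an orientation preserving homeomorphism of $\R^2$ without fixed points. We write $\Br$ for the set of these maps, and $f\approx f'$ when $f,f'\in\Br$ are {\bf conjugate}, that is, when
\[f'=\Psi\circ f\circ\Psi^{-1}\quad\text{for some homeomorphism }\Psi\text{ of }\R^2.\]
The first example is a translation. A second one, not conjugate to the first, is the time-one map of a flow along the Reeb foliation. Brouwer's plane translation theorem \cite{Brouwer} says that every example is assembled from copies of the first: the plane is covered by invariant open sets on each of which $f$ is conjugate to a translation. In particular every point wanders and every orbit tends to infinity.

The local dynamics being trivial, the conjugacy class of $f$ depends only on the way the translations are glued together. Describing this gluing is an old problem; see \cite{HT,BL,LeRoux05}. The following results give some idea of its range:
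\begin{enumerate}
\item if the iterates of $f$ are equicontinuous at every point of the plane, for the spherical metric, then $f$ is conjugate to a translation \cite{Kerekjarto};
\item infinitely many pairwise non-conjugate Brouwer homeomorphisms preserve every leaf of the Reeb foliation \cite{BL};
\item no Borel assignment of real numbers classifies Brouwer homeomorphisms up to conjugacy \cite{LeRoux01}.
\end{enumerate}
Le Roux's theorem (3) is, to our knowledge, the strongest earlier lower bound for the problem. It does not exclude a classification by combinatorial invariants, such as a countable labeled tree recording which translation domains meet. To measure how much a classification would have to accomplish, we use the language of invariant descriptive set theory \cite{Gao}.

For equivalence relations $E,F$ on standard Borel spaces $X,Y$, a {\bf Borel reduction} of $E$ to $F$ is a Borel map $\rho\colon X\to Y$ such that $xEx'$ is equivalent to $\rho(x)F\rho(x')$. A relation that reduces to isomorphism of countable graphs is {\bf classifiable by countable structures}. An {\bf orbit equivalence relation} is one whose classes are the orbits of a Borel action of a Polish group, and it is {\bf complete} if all orbit equivalence relations reduce to it. A complete relation is not Borel, and by Hjorth's turbulence theory \cite{Hjorth} it is not classifiable by countable structures. Examples are homeomorphism of compact metrizable spaces \cite{Zielinski} and conjugacy of homeomorphisms of the Hilbert cube \cite{BV}. The set $\Br$ is a conjugation invariant $G_\delta$ subset of the Polish group of homeomorphisms of $\R^2$, so $\approx$ is an orbit equivalence relation.

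Several lower bounds are known for surface dynamics in general. Conjugacy of homeomorphisms of the square is not classifiable by countable structures \cite[Theorem 4.17]{Hjorth}. Surface diffeomorphisms have no complete numerical invariants \cite{FG}, and they are not classifiable by countable structures either \cite{Peng}. However, a Brouwer homeomorphism has no nonempty compact invariant set, so constructions carried out in a compact surface are not available for it. Does the absence of all recurrence make the conjugacy problem any easier? We show that it does not.

\begin{theorem}\label{T:Main}
Conjugacy of Brouwer homeomorphisms is a complete orbit equivalence relation. In fact, every orbit equivalence relation is Borel reducible to its restriction to $C^\infty$ diffeomorphisms. The same holds for conjugacy by orientation preserving homeomorphisms.
\end{theorem}

The proof uses a device of Hjorth \cite[Theorem 4.17]{Hjorth}, see also \cite[Section 3]{KP}. One lets a sequence of strips accumulate on a line, so that a conjugacy can be continuous there only if its displacements on the strips converge. Two further things are needed. First, an arbitrary Polish group action must be expressed through such displacements. We do this with a tower of trees, obtained by Stallings folds \cite{Stallings}. The estimate behind it controls nested conjugates in the manner of the Graev metrics with scales of Ding and Gao \cite{DG,Ding}. Second, the conjugacies between our examples preserve a foliation and are monotone on its leaves, so distances in trees must be made visible to order preserving maps. We do this by counting left and right turns, a method used to order trees in \cite{DS}.

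Finally, each of our diffeomorphisms preserves every leaf of a smooth foliation of the plane. The leaf space is always the same non-Hausdorff one-manifold, of the kind studied in \cite{HR}. We do not know whether Theorem \ref{T:Main} remains true for time-one maps of flows.

\section{Preliminaries}\label{S:Prelim}

We use three standard facts. Every Borel action of a Polish group is continuous for some Polish topology with the same Borel sets \cite[Theorem 5.2.1]{BK}. If $d$ is a compatible left-invariant metric on a Polish group, and both $(g_k)$ and $(g_k^{-1})$ are $d$-Cauchy, then $(g_k)$ converges \cite[Corollary 1.2.2]{BK}. A map between standard Borel spaces is Borel if its graph is analytic \cite[Theorem 14.12]{Kechris}. An assignment of countable structures is called Borel if it is Borel after a suitable identification of their universes with $\N$.

Trees need not be locally finite, and maps between them send edges to edges. We write $[v,w]$ for the geodesic from $v$ to $w$. A walk in a tree is a geodesic if it never uses the same edge twice in succession.

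Let $\Lambda$ be a countable dense linear order without endpoints. An {\bf interval model} of $\Lambda$ in $(a,b)$ is a family $(J_\lambda)_{\lambda\in\Lambda}$ of pairwise disjoint nondegenerate closed subintervals of $(a,b)$, ordered like $\Lambda$, with dense union. The closures of the gaps of a nowhere dense Cantor set give one, and Cantor's back-and-forth argument provides the indexing in a Borel way. Given interval models of $\Lambda$ and $\Lambda'$ in $(a,b)$, every order isomorphism $\sigma\colon\Lambda\to\Lambda'$ {\bf induces} a unique increasing homeomorphism of $[a,b]$ that maps each $J_\lambda$ affinely onto $J'_{\sigma\lambda}$.

A {\bf pattern} is a nonempty finite union of disjoint nondegenerate closed intervals in $[0,1)$. A {\bf marking} is a family $S=(S_q)_{q\in\Q}$ of patterns. Markings form a standard Borel space. A {\bf fibered homeomorphism} is a homeomorphism of $\R^2$ of the form
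\[\Phi(t,y)=\big(\varphi(t),h_t(y)\big),\quad\text{where}\quad h_t(y+1)=h_t(y)+1.\]
Each $h_t$ is then increasing. We say that $\Phi$ {\bf carries} $S$ to $S'$ if $\varphi(\Q)=\Q$ and
\[h_q(S_q+\Z)=S'_{\varphi(q)}+\Z\quad\text{for all }q\in\Q.\]
It does so {\bf regularly} if moreover $\varphi$ is increasing and bi-Lipschitz, and each $h_q$ fixes $0$ and is affine on every component of $S_q$.

\section{The outline of the proof}

Fix a continuous action of a Polish group $G$ on a Polish space $X$, and let $E$ be its orbit equivalence relation. Theorem \ref{T:Main} follows from the next statement.

\begin{proposition}\label{P:Reduction}
There is a Borel map $\rho\colon X\to\Br$, whose values are $C^\infty$ diffeomorphisms, such that $xEx'$ if and only if $\rho(x)\approx\rho(x')$. When $xEx'$, the conjugacy can be chosen orientation preserving.
\end{proposition}

We derive it here from two lemmas, which are proved in Sections \ref{S:Orders} and \ref{S:Surfaces}.

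\subsection{Two lemmas}
The first lemma replaces the action by a family of ordered structures with reference points. Equivalent points give isomorphisms that barely move the reference points, and a much weaker bound on the motion already implies equivalence. Throughout, primes mark the objects associated with $x'$.

\begin{lemma}\label{L:Orders}
There are even integers $n_i\geq2$ with $n_i\to\infty$, and a Borel assignment to each $x\in X$ of the following data:
\begin{itemize}
\item a countable linearly ordered structure $\Lambda(x)$, with countably many further relations of arity at most two, which is an ordered sum $\Lambda_0+\Lambda_1+\cdots$ of dense orders without endpoints;
\item for each $i$, an increasing sequence $(\lambda_{i,j})_{j\in2\Z}$ in $\Lambda_i$, unbounded in both directions.
\end{itemize}
Every isomorphism $\Lambda(x)\to\Lambda(x')$ maps $\Lambda_i$ onto $\Lambda_i'$, and:
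\begin{enumerate}
\item if $xEx'$, there is an isomorphism $\sigma\colon\Lambda(x)\to\Lambda(x')$ such that
\[\lambda'_{i,j-2}<\sigma(\lambda_{i,j})<\lambda'_{i,j+2}\quad\text{for all }i,j;\]
\item if there is an isomorphism $\sigma\colon\Lambda(x)\to\Lambda(x')$ with $\sigma(\lambda_{i,0})<\lambda'_{i,n_i-2}$ for all but finitely many $i$, then $xEx'$.
\end{enumerate}
\end{lemma}

The second lemma turns markings into dynamics.

\begin{lemma}\label{L:Surfaces}
There is a Borel map $S\mapsto f_S$ from markings to $\Br$, whose values are $C^\infty$ diffeomorphisms, such that:
\begin{enumerate}
\item if a fibered homeomorphism carries $S$ to $S'$ regularly, then $f_S$ and $f_{S'}$ are conjugate by an orientation preserving homeomorphism;
\item if $f_S\approx f_{S'}$, then some fibered homeomorphism carries $S$ to $S'$.
\end{enumerate}
\end{lemma}

\subsection{The Borel reduction}
We associate a marking $S(x)$ with each $x\in X$. It is convenient to record the relations of $\Lambda(x)$ by unordered sets. Regard unary relations as subsets of the diagonal, and replace each relation $R$ by the three families
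\[\big\{\{\lambda,\nu\}:\lambda<\nu,\ R(\lambda,\nu)\big\},\quad\big\{\{\lambda,\nu\}:\lambda<\nu,\ R(\nu,\lambda)\big\},\quad\big\{\{\lambda\}:R(\lambda,\lambda)\big\}.\]
List all these families as $\mathcal R_m$, $m\in\N$, in a way independent of $x$. An order isomorphism is an isomorphism of structures exactly when it carries each $\mathcal R_m$ onto $\mathcal R'_m$.

We use the three thirds of $[0,1)$ for different purposes. In $[0,\frac13)$ fix disjoint nondegenerate closed intervals $D_0<D_1<\cdots$ with $\min D_0=0$. In $(\frac13,\frac23)$ take an interval model $(J_\lambda)$ of $\Lambda(x)$. In $(\frac23,1)$ take, for each $i$, an interval model $(J^*_\lambda)_{\lambda\in\Lambda_i}$ of $\Lambda_i$ such that
\[\min J^*_{\lambda_{i,j}}=\theta_i(j):=\frac56+\frac1{3\pi}\arctan\frac{j}{\sqrt{n_i}}\qquad(j\in2\Z).\]
To obtain it, give $\lambda_{i,j}$ the left half of $[\theta_i(j),\theta_i(j+2)]$, and use the remainder for an interval model of the order interval $(\lambda_{i,j},\lambda_{i,j+2})$. Consider the following patterns:
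\begin{enumerate}
\item[(I)] the single intervals $D_m$ and $J_\lambda$;
\item[(II)] the sets $D_m\cup\bigcup_{\lambda\in F}J_\lambda$ with $F\in\mathcal R_m$;
\item[(III$_i$)] the sets $J_\lambda\cup J^*_\lambda$ with $\lambda\in\Lambda_i$.
\end{enumerate}

Cut the line at the integers and at the points $2^{-n}$, $n\geq1$. Among the resulting open intervals are $A_i=(2^{-2i-1},2^{-2i})$, $i\in\N$. On each resulting interval $A$, the {\bf allowed} patterns are those of types (I) and (II), together with those of type (III$_i$) if $A=A_i$. Choose an allowed pattern $S_q(x)$ for every $q\in\Q\cap A$, so that each allowed pattern occurs on a dense subset of $A$. At the cut points put $S_q(x)=D_0$. Using a fixed partition of each $\Q\cap A$ into infinitely many dense sets, all of this is Borel in $x$. Set
\[\rho(x):=f_{S(x)}.\]
By Lemma \ref{L:Surfaces}, the next two claims prove Proposition \ref{P:Reduction}.

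\begin{claim}
If $xEx'$, then some fibered homeomorphism carries $S(x)$ to $S(x')$ regularly.
\end{claim}

\begin{proof}
Take $\sigma$ from Lemma \ref{L:Orders}(1). Let $\kappa$ be the homeomorphism of $[\frac13,\frac23]$ induced by $\sigma$, and let $\kappa_i$ be the homeomorphism of $[\frac23,1]$ induced by $\sigma|\Lambda_i$. Then $\kappa_i(\theta_i(j))$ lies between $\theta_i(j-2)$ and $\theta_i(j+2)$. Hence for $y\in[\theta_i(j),\theta_i(j+2)]$, both $y$ and $\kappa_i(y)$ lie in $[\theta_i(j-2),\theta_i(j+4)]$. This interval has length at most $1/\sqrt{n_i}$, so $\kappa_i\to\mathrm{id}$ uniformly.

Let $h_t$ be the identity on $[0,\frac13]$ and $\kappa$ on $[\frac13,\frac23]$. On $[\frac23,1]$ let it be $\kappa_i$ if $t\in\overline{A_i}$, the identity if $t\leq0$, and $\kappa_0$ if $t\geq1$. Between $A_{i+1}$ and $A_i$ interpolate affinely in $t$. Extend by $h_t(y+1)=h_t(y)+1$. Each $h_t$ is an increasing homeomorphism fixing $0$. It depends continuously on $t$, also at $t=0$, because $\kappa_i\to\mathrm{id}$.

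Fix one of the intervals $A$. For $t\in A$, the map $h_t$ gives a bijection from the patterns allowed on $A$ for $x$ to those allowed for $x'$. This bijection does not depend on $t$, and $h_t$ is affine on the components of these patterns. Consider finite increasing partial maps of $\overline A$ that fix its endpoints, have all difference quotients in $(\frac12,2)$, and send their other points $q\in\Q\cap A$ to rationals $q'$ with $S_{q'}(x')=h_q(S_q(x))$. Any rational in $A$ can be added to the domain, or to the range, of such a map. Indeed, the conditions on difference quotients leave a nonempty open interval of choices for its partner, and every allowed pattern occurs densely. A back-and-forth construction therefore gives an increasing $2$-bi-Lipschitz homeomorphism of $\overline A$ that permutes $\Q\cap A$ and matches the patterns.

These maps, together with the identity on the cut points, form an increasing bi-Lipschitz homeomorphism $\varphi$ of $\R$. The map $(t,y)\mapsto(\varphi(t),h_t(y))$ is as required.
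\end{proof}

\begin{claim}
If some fibered homeomorphism carries $S(x)$ to $S(x')$, then $xEx'$.
\end{claim}

\begin{proof}
Write it as $(t,y)\mapsto(\varphi(t),h_t(y))$. We regard patterns as subsets of the circle $\R/\Z$, and the $h_t$ as orientation preserving homeomorphisms of this circle. Let $\mathcal H$ be the family of arcs of type (I). They are pairwise disjoint.

Fix $H\in\mathcal H$. For a dense set of $q$ we have $S_q(x)=H$. For these $q$ the set $h_q(H)$ is a connected pattern of $S(x')$, so it belongs to $\mathcal H'$. Now let $t$ be arbitrary. For $u$ near $t$, the arcs $h_u(H)$ all contain a fixed interior point of $h_t(H)$, and at most one member of $\mathcal H'$ contains that point. By density and continuity, $h_u(H)$ equals this member for all $u$ near $t$. Since $\R$ is connected, $h_t(H)$ is a member of $\mathcal H'$ independent of $t$. The same applies to the inverse homeomorphism. Thus all the $h_t$ give one and the same bijection $\mathcal H\to\mathcal H'$, and it preserves the cyclic order.

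The $D_m$ are the members of $\mathcal H$ that have an immediate successor, and $D_0$ is the only one among them without an immediate predecessor. Therefore $h_t(D_m)=D_m$ for all $m$. In particular
\begin{equation}\label{E:Zero}
h_t(0)=0\quad\text{for all }t,
\end{equation}
and $h_t(J_\lambda)=J'_{\sigma\lambda}$ for an order isomorphism $\sigma\colon\Lambda(x)\to\Lambda(x')$. The patterns of type (II) are the disconnected ones that contain some $D_m$. Hence $\sigma$ carries each $\mathcal R_m$ onto $\mathcal R'_m$, and so it is an isomorphism of structures.

For each $i$, put $\lambda=\lambda_{i,0}$ and choose $q_i\in A_i$ with $S_{q_i}(x)=J_\lambda\cup J^*_\lambda$. The image of this pattern under $h_{q_i}$ is disconnected, contains $J'_{\sigma\lambda}$, and contains no $D_m$. So it is the pattern of type (III$_i$) indexed by $\sigma\lambda$. Since $\min J^*_\lambda=\frac56$, the point $h_{q_i}(\frac56)$ is the left endpoint of $(J^*_{\sigma\lambda})'$. If $\sigma(\lambda_{i,0})\geq\lambda'_{i,n_i-2}$, this endpoint lies in $[\theta_i(n_i-2),1)$. Now $\theta_i(n_i-2)\to1$ and $q_i\to0$. If the inequality held for infinitely many $i$, we would get $h_0(\frac56)=0$ in $\R/\Z$, contrary to (\ref{E:Zero}). Lemma \ref{L:Orders}(2) now gives $xEx'$.
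\end{proof}

It remains to prove the two lemmas.

\section{Proof of Lemma \ref{L:Orders}}\label{S:Orders}

We first attach to $x$ a tower of countable rooted trees $T_0\leftarrow T_1\leftarrow\cdots$. Moving $x$ in its orbit will move each root by at most one edge, while a motion by at most $k$ edges in $T_k$ will force $x$ to stay in its orbit. We then convert distances in these trees into displacements in linear orders.

Fix a compatible left-invariant metric $d_G$ on $G$ and put $\|g\|=d_G(1,g)$. Thus $\|gh\|\leq\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$. Fix also a compatible metric on $X$ and countable bases for $G$ and $X$. Let
\[\eta_k=\frac1{5^k\,k!}.\]

\subsection{Arrows}
A {\bf name} $z$ consists of a point $\pt(z)\in X$ and basic open neighborhoods $U_0\supseteq U_1\supseteq\cdots$ of it with $\operatorname{diam}U_i\leq2^{-i}$. We write $z|r=(U_0,\dots,U_r)$.

An {\bf arrow} $e$ consists of a source name $e^-$ with sets $U_i$, a target name $e^+$ with sets $V_i$, an element $g=g(e)\in G$ with $\pt(e^+)=g^{-1}\pt(e^-)$, integers $0=r_0<r_1<\cdots$, and basic open neighborhoods $W_0,W_1,\dots$ of $g$. We require, for every $i$:
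\begin{enumerate}
\item[(A1)] if $g_1,g_2\in W_i$ and $\|u\|\leq\eta_{r_{i+1}}$, then $\|g_1ug_2^{-1}\|\leq\eta_{r_i+1}$ and $\|g_1^{-1}ug_2\|\leq\eta_{r_i+1}$;
\item[(A2)] $g^{-1}U_{r_{i+1}}\subseteq V_{r_i}$ and $gV_{r_{i+1}}\subseteq U_{r_i}$.
\end{enumerate}
Given $r_i$, both conditions hold once $W_i$ is small enough and $r_{i+1}$ is large enough. So there is an arrow from $z$ to $z'$ whenever $\pt(z)\,E\,\pt(z')$.

The {\bf cells} of $e$ are the finite tuples
\[C=\big(r_0,\dots,r_{i+1};\ W_0,\dots,W_i;\ e^-|r_i;\ e^+|r_i\big),\qquad i\in\N.\]
We call $r(C)=r_i$ the {\bf rank} of $C$, and put $\mu(C)=r_{i+1}$. There are countably many cells altogether, and each cell of $e$ determines the earlier ones. The {\bf $k$-cell} of $e$ is its first cell of rank at least $k$. Taking $u=1$ in (A1) gives $\operatorname{diam}W_i\leq\eta_{r_i+1}$, so an arrow is determined by its cells.

\begin{claim}\label{C:Extend}
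Let $C$ be a cell of $e$, and let $z$ be a name with $z|\mu(C)=e^-|\mu(C)$. Then $C$ is a cell of an arrow with source $z$. For fixed $e$ and $C$, this arrow can be chosen as a Borel function of $z$. The same holds for targets.
\end{claim}

\begin{proof}
Use the notation above. By (A2), the point $p=g^{-1}\pt(z)$ lies in $V_{r_i}$. Also $gp\in U_{r_i}$. So we can extend $e^+|r_i$ to a name of $p$ whose set of index $r_{i+1}$ is mapped into $U_{r_i}$ by $g$. With this target, the same $g$, and the data in $C$, conditions (A1) and (A2) hold for all indices up to $i$. Choose the remaining data as before. Always taking the first suitable basic set or integer makes the construction Borel. The case of targets is symmetric.
\end{proof}

\subsection{Folding}
The names and arrows form a directed graph. Choose a name $z_x$ with $\pt(z_x)=x$, as a Borel function of $x$. Let $\T=\T(x)$ be the universal cover of this graph based at $z_x$, and let $o$ be its root. Each vertex of the tree $\T$ carries a name and each edge carries an arrow. For each arrow with source (or target) the name of $v$, exactly one edge with source (or target) $v$ carries it. We use the notation $e^\pm$, $g(e)$ and $\pt(v)$, and speak of cells, in $\T$ as well.

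For a walk $Q$ from $v$ to $w$ in $\T$, let $g(Q)=g(v,w)$ be the ordered product of the elements $g(e)^{\pm1}$ along $Q$, with the sign given by the direction of travel. Then
\[g(u,v)g(v,w)=g(u,w)\quad\text{and}\quad\pt(w)=g(v,w)^{-1}\pt(v).\]

Consider triples $(e,\hat e,C)$, where $C$ is a common cell of the edges $e$ and $\hat e$. The rank of the triple is $r(C)$. A set $\mathcal L$ of triples determines, for each $k$, an equivalence relation $\sim_k$ on the edges and vertices of $\T$. It is generated by
\[e\sim_k\hat e,\qquad e^-\sim_k\hat e^-,\qquad e^+\sim_k\hat e^+\]
for the triples in $\mathcal L$ of rank at least $k$. Start with $\mathcal L_0=\emptyset$, and let $\mathcal L_{n+1}$ consist of the triples for which
\begin{equation}\label{E:Link}
e^-\sim_{\mu(C)}\hat e^-\quad\text{or}\quad e^+\sim_{\mu(C)}\hat e^+
\end{equation}
holds with respect to $\mathcal L_n$. These sets increase. We call the members of their union {\bf links}, and from now on $\sim_k$ refers to the set of all links. A triple is then a link exactly when (\ref{E:Link}) holds.

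Let $T_k=\T/{\sim_k}$, and write $[v]_k$ for the image of $v$. There are natural maps $T_j\to T_k$ for $j\geq k$. Edges equivalent under $\sim_k$ have the same $k$-cell, and the names of equivalent vertices agree up to index $k$. Together with Claim \ref{C:Extend}, this gives the following property and its analogue for targets:
\begin{enumerate}
\item[($*$)] If $C$ is a cell of an edge $e$ and $v\sim_{\mu(C)}e^-$, then some edge $\hat e$ with source $v$ has the cell $C$. Every such edge satisfies $\hat e\sim_{r(C)}e$.
\end{enumerate}

\begin{claim}\label{C:Fibers}
Each $T_k$ is a tree. Let $\varepsilon$ be an edge of $T_k$ with $k$-cell $C$, and put $r=r(C)$, $\mu=\mu(C)$. Then:
\begin{enumerate}
\item for $k\leq j\leq r$, exactly one edge of $T_j$ lies over $\varepsilon$;
\item the edges of $T_\mu$ over $\varepsilon$ form a subtree $K$, and for $r<j\leq\mu$ the map $T_\mu\to T_j$ takes $K$ isomorphically onto the subgraph formed by the edges of $T_j$ over $\varepsilon$.
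\end{enumerate}
\end{claim}

\begin{proof}
Well-order the links of rank at least $k$ so that the stage at which they appear is nondecreasing, and make the identifications one link at a time. When a link $(e,\hat e,C)$ is reached, the images of $e$ and $\hat e$ already share their source or their target, by (\ref{E:Link}) and because $\mu(C)>k$. Identifying two such edges of a tree produces a tree. No cycle appears at a limit step, since it would involve only finitely many identifications. So $T_k$ is a tree.

All edges of $\T$ over $\varepsilon$ have the $k$-cell $C$. Hence a link of rank at least $k$ between two of them has rank $r$ or rank at least $\mu$. On these edges, $\sim_j$ therefore agrees with $\sim_k$ for $k\leq j\leq r$, and with $\sim_\mu$ for $r<j\leq\mu$. This proves (1), and shows that the map in (2) is bijective on edges. The two edges of a link of rank $r$ share a vertex in $T_\mu$, so $K$ is connected. Finally, a map between trees that is injective on edges is injective.
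\end{proof}

Let $d_k$ be the path metric of $T_k$. We apply it also to vertices of $\T$, and of $T_j$ for $j\geq k$, through their images.

\begin{claim}\label{C:Geodesics}
Let $P$ be the set of edges of a geodesic $[v,w]$ in $\T$. There are sets $P_0\subseteq P_1\subseteq\cdots\subseteq P$, with $P_k=P$ for large $k$, such that:
\begin{enumerate}
\item the edges of $P_k$, in their order and direction along $[v,w]$, map one by one onto the geodesic from $[v]_k$ to $[w]_k$;
\item $P_{k+1}\setminus P_k$ is a disjoint union of pairs, where the two edges of a pair have a common cell $C$ of rank $k$, are traversed in opposite directions, and are consecutive both in $P_{k+1}$ and in $P_{\mu(C)}$.
\end{enumerate}
Moreover, $d_k(v,w)$ is a Borel function of the arrows and directions along $[v,w]$.
\end{claim}

\begin{proof}
Suppose that two consecutive edges of $P$ were $\sim_k$-equivalent for every $k$. They would carry the same arrow. They would also be traversed in opposite directions, since they give successive crossings of one edge of $T_k$. So they would have the same source or the same target, and hence be equal, which is absurd. Therefore (1) holds with $P_k=P$ for all large $k$.

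We continue by downward recursion. By Claim \ref{C:Fibers}, the edges of $T_{k+1}$ over a given edge of $T_k$ form a subtree. So each $\sim_k$-class meets $P_{k+1}$ in a run of consecutive edges. Remove pairs of consecutive edges from the start of each run, until at most one edge of the run is left. The remaining set $P_k$ maps to a walk from $[v]_k$ to $[w]_k$ without repeated edges, which proves (1).

A removed pair consists of two distinct adjacent edges of $T_{k+1}$ over the same edge of $T_k$. They are traversed in opposite directions. By Claim \ref{C:Fibers}(1) their $k$-cell $C$ has rank $k$, and by Claim \ref{C:Fibers}(2) they are adjacent in $T_{\mu(C)}$. They lie on a geodesic of $T_{\mu(C)}$, so they are consecutive in $P_{\mu(C)}$. This proves (2).

Conversely, two edges with the properties listed in (2) form a link of rank $k$, and so belong to the same run. Thus the recursion can be carried out from the cells and directions alone, starting at a level where no consecutive edges of $P$ with opposite directions have the same $k$-cell. Since $d_k(v,w)=|P_k|$, the last assertion follows.
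\end{proof}

Let $M(x)$ be the structure whose elements are the vertices and edges of all the trees $T_k$. Its relations are equality, the graphs of the source and target maps and of the maps $T_{k+1}\to T_k$, and unary predicates. These predicates specify the level $k$ of an element, the $k$-cell of an edge, and the initial segment $z|k$ of the names over a vertex.

\begin{claim}\label{C:Borel}
The structure $M(x)$ is countable. The assignment of $M(x)$ and $([o]_k)_k$ to $x$ is Borel.
\end{claim}

\begin{proof}
For each cell $C$ and each possible value of $e^-|\mu(C)$ among arrows $e$ with that cell, fix one such arrow and apply Claim \ref{C:Extend}. Do the same for targets. This selects one edge for each vertex of $\T$, each direction, and each cell that occurs in that direction at that vertex. Let $\T^0$ be the countable subtree reached from $o$ along selected edges.

We show by induction on the distance from $o$ that every vertex and edge of $\T$ is, for every $k$, $\sim_k$-equivalent to one in $\T^0$. Let $e$ lead away from $o$ at a vertex $w$, and let $C$ be its $k$-cell. By induction there is $w^0\in\T^0$ with $w^0\sim_{\mu(C)}w$. By ($*$), the selected edge at $w^0$ with cell $C$ and the direction of $e$ is $\sim_k$-equivalent to $e$. This completes the induction.

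The vertices of $\T^0$ are indexed by finite sequences of cells and directions, and the corresponding arrows are Borel functions of $x$. The relations $\sim_k$ on vertices of $\T^0$ are Borel in $x$ by Claim \ref{C:Geodesics}. Two edges are equivalent exactly when their sources and their targets are. Passing to the first index in each class gives the required Borel enumeration.
\end{proof}

\subsection{Recovering the orbit}
The next claim bounds the element of $G$ carried by a path that collapses in $T_k$ and is short at all finer levels.

\begin{claim}\label{C:Estimate}
If $v\sim_kw$ and $d_j(v,w)\leq4j$ for all $j>k$, then $\|g(v,w)\|\leq\eta_k$.
\end{claim}

\begin{proof}
Take the sets $P_j$ of Claim \ref{C:Geodesics}. Deleting the edges of $P_j$ from $[v,w]$ leaves a number of subpaths, some of them possibly single vertices. Call these the $j$-gaps. Since $P_k=\emptyset$, the whole path is a $k$-gap. We show by downward induction on $j\geq k$ that $\|g(Q)\|\leq\eta_j$ for every $j$-gap $Q$. For large $j$ all gaps are single vertices.

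A $j$-gap contains at most $4(j+1)$ edges of $P_{j+1}$, and they come in the pairs of Claim \ref{C:Geodesics}(2). So it is a concatenation of at most $2(j+1)$ blocks $e\,Q'\,\hat e$ and at most $2(j+1)+1$ many $(j+1)$-gaps. In each block, $e$ and $\hat e$ have a common cell $C$ of rank $j$ and are traversed in opposite directions, and $Q'$ is a $\mu(C)$-gap. By induction $\|g(Q')\|\leq\eta_{\mu(C)}$, so by (A1) the block contributes at most $\eta_{j+1}$. Each $(j+1)$-gap also contributes at most $\eta_{j+1}$. The total is at most $5(j+1)\eta_{j+1}=\eta_j$.
\end{proof}

To use this estimate, we need vertices of $\T$ that are controlled at all levels at once.

\begin{claim}\label{C:Representatives}
Let $a_j\in T_j$ be vertices such that $a_{j+1}$ maps to $a_j$ for all $j$. For every $k$ there is a vertex $v$ of $\T$ over $a_k$ with
\[d_j(o,v)\leq d_j(o,a_j)+j\quad\text{for all }j.\]
\end{claim}

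\begin{proof}
We prove the following for all $k$, by induction on $n$. If a vertex $b$ of the geodesic $[o,a_k]$ in $T_k$ has a preimage within distance $n$ of $o$ in $\T$, then it has a preimage $v$ with
\begin{equation}\label{E:Rep}
d_j(o,v)\leq d_j(o,a_j)+j-k\quad\text{for all }j\geq k.
\end{equation}
The claim is the case $b=a_k$, since then $[v]_j=a_j$ for $j<k$.

If $b=[o]_k$, take $v=o$. Otherwise let $\varepsilon$ be the last edge of $[o,b]$, and let $C,r,\mu,K$ be as in Claim \ref{C:Fibers}. The geodesic $[o,a_\mu]$ maps to a walk that crosses $\varepsilon$, so it contains an edge of $K$. Let $\varepsilon'$ be the first such edge and $b'$ its endpoint nearer to $o$. Then $b'$ is the point of the subtree $K$ nearest to $o$, and it maps to the endpoint of $\varepsilon$ other than $b$.

For $k\leq j\leq\mu$, the image of $\varepsilon'$ lies on $[o,a_j]$. If $j\leq r$, this is because it is the only edge over $\varepsilon$. If $j>r$, it is because $\varepsilon'$ is its only preimage in $T_\mu$, so that the image of $[o,a_\mu]$ crosses it exactly once. Hence
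\begin{equation}\label{E:Gate}
d_j(o,b')\leq d_j(o,a_j)\quad\text{for }k\leq j\leq\mu.
\end{equation}

A path in $\T$ from $o$ to a preimage of $b$ contains an edge over $\varepsilon$. Before the first such edge, it passes through a preimage of $b'$. So the induction hypothesis applies to $b'$ at level $\mu$, and gives a preimage $v'$ of $b'$. Combining its bound with (\ref{E:Gate}), we get
\[d_j(o,v')\leq d_j(o,a_j)+\max\{0,j-\mu\}\quad\text{for all }j\geq k.\]
By ($*$), applied to an edge over $\varepsilon'$, there is an edge at $v'$ that lies over $\varepsilon$. Its other endpoint $v$ lies over $b$. For $j=k$, inequality (\ref{E:Rep}) holds because $b$ is on $[o,a_k]$. For $j>k$ it follows from $d_j(o,v)\leq d_j(o,v')+1$ and $\mu\geq k+1$.
\end{proof}

\begin{claim}\label{C:Trees}
Let $x,x'\in X$.
\begin{enumerate}
\item If $xEx'$, there is an isomorphism $\sigma\colon M(x)\to M(x')$ with $d_k(\sigma[o]_k,o')\leq1$ for all $k$.
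\item If there is an isomorphism $\sigma\colon M(x)\to M(x')$ with $d_k(\sigma[o]_k,o')\leq k$ for all large $k$, then $xEx'$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) There is an arrow from $z_{x'}$ to $z_x$. Changing the base point along it gives an isomorphism $\T(x)\to\T(x')$ that preserves names and arrows and sends $o$ to a neighbor of $o'$. The relations $\sim_k$ do not depend on the root, so it descends to the required $\sigma$.

(2) Suppose that the bound holds for $k\geq k_0$. By Claim \ref{C:Representatives}, there are vertices $v_k$ of $\T(x')$ over $\sigma[o]_k$ with $d_j(o',v_k)\leq2j$ for all $j\geq k_0$. Put $g_k=g(o',v_k)$. For $k_0\leq k<l$ we have $v_k\sim_kv_l$ and $d_j(v_k,v_l)\leq4j$ for $j>k$. Claim \ref{C:Estimate} gives
\[d_G(g_k,g_l)=\|g(v_k,v_l)\|\leq\eta_k,\]
so $(g_k)$ is Cauchy. The name of $v_k$ agrees with $z_x$ up to index $k$, so $g_k^{-1}x'=\pt(v_k)\to x$. It remains to show that $(g_k^{-1})$ is Cauchy, for then $g_k$ converges to some $g$ with $g^{-1}x'=x$.

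Fix $l\geq k_0$. Since $\sigma$ is an isometry on each level, $d_j(\sigma^{-1}[o']_j,o)\leq j$ for $j\geq k_0$. By Claim \ref{C:Representatives}, there is a vertex $u$ of $\T(x)$ over $\sigma^{-1}[o']_l$ with $d_j(o,u)\leq2j$ for all $j\geq k_0$. Let $o=u_0,\dots,u_n=u$ be the geodesic, let $e_1,\dots,e_n$ be its edges, and put $h=g(o,u)$. Given $L\geq\max\{l,n\}$, define levels and cells backwards:
\[l_n=L,\qquad C_i=\text{the $l_i$-cell of }e_i,\qquad l_{i-1}=\mu(C_i).\]
All these cells have rank at least $L$, so the group elements of two arrows with the cell $C_i$ are at distance at most $\eta_{L+1}$. Fix $L$ so large that every walk whose successive edges have the cells $C_1,\dots,C_n$, and the same directions as $e_1,\dots,e_n$, has product within $\eta_l$ of $h$.

Let $k\geq l_0$. We construct such a walk $v_k=u'_0,\dots,u'_n$ in $\T(x')$, with
\[[u'_i]_{l_i}=\sigma[u_i]_{l_i}\quad\text{for all }i.\]
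This holds for $i=0$. Given $u'_{i-1}$, choose an edge of $\T(x')$ over $\sigma[e_i]_{l_{i-1}}$. It has the cell $C_i$, and one of its endpoints, the one corresponding to $u_{i-1}$, is $\sim_{\mu(C_i)}$-equivalent to $u'_{i-1}$. By ($*$) there is a $\sim_{r(C_i)}$-equivalent edge at $u'_{i-1}$ with the cell $C_i$ and the right direction. Since $r(C_i)\geq l_i$, its other endpoint serves as $u'_i$.

Put $u'=u'_n$ and $h'=g(v_k,u')$. As $[u']_L=\sigma[u]_L$, we have $u'\sim_lo'$. Moreover,
\begin{align*}
d_j(o',u')&\leq d_j(o',\sigma[o]_j)+d_j(o,u)\leq3j&&\text{for }l<j\leq L,\\
d_j(o',u')&\leq d_j(o',v_k)+n\leq3j&&\text{for }j>L.
\end{align*}
By Claim \ref{C:Estimate}, $d_G(g_k^{-1},h')=\|g_kh'\|=\|g(o',u')\|\leq\eta_l$. Hence $d_G(g_k^{-1},h)\leq2\eta_l$ for all $k\geq l_0$. Since $l$ was arbitrary, $(g_k^{-1})$ is Cauchy.
\end{proof}

\subsection{From trees to linear orders}
Let $B_k$ be the barycentric subdivision of $T_k$. Its vertices are the elements of $M(x)$ of level $k$. Call the vertices of $T_k$ even and the edges of $T_k$ odd. Choose a countable tree $\widetilde B_k$, a map $\pi\colon\widetilde B_k\to B_k$, and a linear order $<_v$ of type $\Q$ on the neighbors of each vertex $v$, such that every neighbor of $\pi(v)$ has a dense set of preimages among the neighbors of $v$. Such a tree is built outwards from a root $\tilde o_k$ over $[o]_k$, in a Borel way. The map $\pi$ is onto, and we give $v$ the parity of $\pi(v)$.

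Any two countable dense orders without endpoints, colored by the same set of dense colors, are isomorphic, even with one prescribed pair of points of the same color. Applying this vertex by vertex, we obtain:
\begin{enumerate}
\item[($**$)] If $\sigma\colon B_k\to B'_k$ is an isomorphism and $\sigma\pi(v)=\pi(v')$, then $\sigma$ lifts to an isomorphism $\widetilde B_k\to\widetilde B'_k$ that preserves the orders on neighbors and sends $v$ to $v'$.
\end{enumerate}

Fix $k$ and a function $s\colon\Z\to\{-1,1\}$. A {\bf pin} is a pair $\lambda=(w,j)$, where $w\in\widetilde B_k$ and $j$ is an integer of the same parity as $w$. We define its {\bf position} $p_v(\lambda)\in\Z$ as seen from each vertex $v$. If $v$ is $w$ or a neighbor of $w$, let $p_v(\lambda)=j$. If $u,v,v'$ are consecutive vertices of a geodesic starting at $w$, and $p=p_v(\lambda)$, let
\begin{equation}\label{E:Turn}
p_{v'}(\lambda)=\begin{cases}p+s(p)&\text{if }u>_vv',\\ p-s(p)&\text{if }u<_vv'.\end{cases}
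\end{equation}
For $v\neq w$, the parity of $p_v(\lambda)$ is opposite to that of $v$.

Put $c_w(\lambda)=(j,*)$. For $v\neq w$ put $c_v(\lambda)=(p_v(\lambda),u)$, where $u$ is the neighbor of $v$ in the direction of $w$. For fixed $v$, order such pairs lexicographically, comparing $(p,u)$ with $(p,\hat u)$ by $<_v$ if $s(p)=1$ and by its reverse if $s(p)=-1$. Because of the parities, $*$ never has to be compared with a vertex. If $\lambda=(w,j)$ and $\hat\lambda=(\hat w,\hat\jmath)$ are distinct pins and $v$ lies on $[w,\hat w]$, then $c_v(\lambda)\neq c_v(\hat\lambda)$. We declare
\[\lambda<_s\hat\lambda\quad\text{if}\quad c_v(\lambda)<c_v(\hat\lambda).\]

\begin{claim}\label{C:Pins}
This definition does not depend on the choice of $v\in[w,\hat w]$, and $<_s$ is a dense linear order without endpoints on the pins.
\end{claim}

\begin{proof}
Let $v,v'$ be consecutive on $[w,\hat w]$, with $v$ nearer to $w$. Then $c_v(\hat\lambda)=(p,v')$, where $p=p_v(\hat\lambda)$. We check that
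\begin{equation}\label{E:Compare}
c_v(\lambda)<c_v(\hat\lambda)\iff p_{v'}(\lambda)<p_v(\hat\lambda).
\end{equation}
If $v=w$, both sides say that $j<p$. Otherwise $c_v(\lambda)=(q,u)$ with $q\equiv p\pmod2$. By (\ref{E:Turn}), $p_{v'}(\lambda)$ is $q-1$ if $(q,u)<(q,v')$ and $q+1$ otherwise. This gives (\ref{E:Compare}).

By symmetry, $c_{v'}(\hat\lambda)<c_{v'}(\lambda)$ is equivalent to $p_v(\hat\lambda)<p_{v'}(\lambda)$. These two integers have different parities, so they are distinct. Hence the comparisons at $v$ and at $v'$ agree.

Any three pins can be compared at the median of their three vertices, so $<_s$ is transitive. Suppose $\lambda<_s\hat\lambda$ and $v\in[w,\hat w]$. Between $c_v(\lambda)$ and $c_v(\hat\lambda)$ there is a pair $(p,u)$ such that $p$ has the parity of $u$, and $u$ is a neighbor of $v$ that does not lie on $[w,\hat w]$. The pin $(u,p)$ is then strictly between $\lambda$ and $\hat\lambda$. Finally, $(w,j-2)<_s(w,j)<_s(w,j+2)$.
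\end{proof}

Comparing at the root, we see that for every pin $\lambda$ and every even $j$,
\begin{equation}\label{E:Root}
\lambda<_s(\tilde o_k,j)\iff p_{\tilde o_k}(\lambda)<j,\qquad\lambda>_s(\tilde o_k,j)\iff p_{\tilde o_k}(\lambda)>j.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:Orders}]
Let $(k_i,n_i,s_i)$, $i\in\N$, enumerate all triples $(k,n,s)$ in which $n>2k$ is even and $s\colon\Z\to\{-1,1\}$ equals $1$ outside $[0,n)$. There are finitely many triples for each $n$, so $n_i\to\infty$. Let $\Lambda_i$ be a copy of the set of pins of $\widetilde B_{k_i}$, ordered by $<_{s_i}$, and put $\lambda_{i,j}=(\tilde o_{k_i},j)$. By (\ref{E:Root}), this sequence is unbounded in both directions. Equip $\Lambda(x)=\Lambda_0+\Lambda_1+\cdots$ with:
\begin{itemize}
\item for each $i$ and $j$, a predicate for the pins in $\Lambda_i$ with second coordinate $j$;
\item the relation which holds of two pins when they have the same vertex;
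\item the pullbacks of all relations of $M(x)$, including equality, under the surjection $(w,j)\mapsto\pi(w)$.
\end{itemize}
This is Borel in $x$ by Claim \ref{C:Borel}, and isomorphisms respect the summands.

(1) Suppose $xEx'$, and take $\sigma_0\colon M(x)\to M(x')$ from Claim \ref{C:Trees}(1). For each $k$ there is a vertex $w_k$ of $\widetilde B'_k$ over $\sigma_0[o]_k$ at distance $0$ or $2$ from $\tilde o'_k$. By ($**$), lift $\sigma_0$ to isomorphisms $\widetilde B_k\to\widetilde B'_k$ sending $\tilde o_k$ to $w_k$. Acting on the first coordinates of pins, these give an isomorphism $\sigma\colon\Lambda(x)\to\Lambda(x')$ with $\sigma(\lambda_{i,j})=(w_{k_i},j)$. Seen from the root, this pin has position $j-1$, $j$ or $j+1$. Now (\ref{E:Root}) gives the required inequalities.

(2) Let $\sigma$ be as in the statement. It induces an isomorphism $\sigma_0\colon M(x)\to M(x')$. For each $k$, the pins $\lambda_{i,0}$ with $k_i=k$ all have the same vertex. So there is a single even vertex $w_k$ of $\widetilde B'_k$, lying over $\sigma_0[o]_k$, such that $\sigma(\lambda_{i,0})=(w_k,0)$ for all these $i$.

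Suppose that $d_k(\sigma_0[o]_k,o')>k$. The geodesic $w_k=v_0,v_1,\dots,v_n=\tilde o'_k$ then has even length $n>2k$. The pin $(w_k,0)$ has position $0$ as seen from $v_1$. Choose $s(0),s(1),\dots,s(n-2)$ in turn so that each application of (\ref{E:Turn}) along this geodesic increases the position by one, and let $s=1$ elsewhere. Seen from the root, the pin then has position $n-1$. Hence, for the index $i$ of the triple $(k,n,s)$, we have
\[\sigma(\lambda_{i,0})>\lambda'_{i,n_i-2}.\]
Different values of $k$ give different indices $i$. So $d_k(\sigma_0[o]_k,o')\leq k$ for all large $k$, and Claim \ref{C:Trees}(2) gives $xEx'$.
\end{proof}

\section{Proof of Lemma \ref{L:Surfaces}}\label{S:Surfaces}

We glue countably many translations, one for each rational $q$, to a principal translation. The gluing at $q$ collapses, in the limit, the intervals complementary to $S_q+\Z$, and this is what a conjugacy will detect.

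Fix a $C^\infty$ function $\beta\colon\R\to[0,\infty)$ of integral $1$ that is positive exactly on $(0,1)$. Let $S$ be a marking. If $S_q$ has $N$ components, put
\[F_q(y)=\int_0^y\ \sum_{[a,b]}\frac1{N(b-a)}\,\beta\Big(\frac{u-a}{b-a}\Big)\,du,\]
where $[a,b]$ ranges over the components of $S_q+\Z$. The function $F_q$ is smooth and nondecreasing, and it satisfies $F_q(y+1)=F_q(y)+1$ and $|F_q(y)-y|\leq1$. The complement of $S_q+\Z$ is the union of the open intervals on which $F_q$ is constant.

For $\delta>0$ put $\tau(\delta)=\sqrt{\log(1+1/\delta)}$. As $\delta\to0$, we have $\tau(\delta)\to\infty$, while $\tau(\delta')-\tau(\delta)\to0$ if $\delta'/\delta$ stays bounded away from $0$ and $\infty$. For $t<q$ and $\delta=q-t$, define
\[Y_q(t,y)=\frac{F_q(y)+\delta y}{1+\delta}+\tau(\delta).\]
Then $(t,y)\mapsto(t,Y_q(t,y))$ is an orientation preserving diffeomorphism of the half-plane $\{t<q\}$, and it commutes with $(t,y)\mapsto(t,y+1)$. We have
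\begin{equation}\label{E:Y}
|Y_q(t,y)-y-\tau(q-t)|\leq1\quad\text{and}\quad|Y_q(t,y)-F_q(y)-\tau(q-t)|\leq q-t.
\end{equation}

Take copies $\Pi$ and $\Pi_q$, $q\in\Q$, of the plane. Let $\Sigma_S$ be obtained by identifying $(t,y)\in\Pi$ with $(t,Y_q(t,y))\in\Pi_q$ whenever $t<q$. The planes $\Pi$ and $\Pi_q$ are open subsets of $\Sigma_S$, and they form a countable smooth oriented atlas. The coordinate $t$ is a continuous function on $\Sigma_S$. The unit vertical translations of the charts fit together into an orientation preserving diffeomorphism $f$ of $\Sigma_S$ without fixed points. Write
\[L_q=\{t=q\}\subseteq\Pi,\qquad L_q^*=\{t=q\}\subseteq\Pi_q,\qquad H_q=\{t>q\}\subseteq\Pi_q.\]
Thus $\Sigma_S$ is the disjoint union of $\Pi$, the lines $L^*_q$ and the half-planes $H_q$. The set $H_q$ meets no chart other than $\Pi_q$, so it is open and closed in $\{t>q\}\subseteq\Sigma_S$.

\begin{claim}\label{C:Plane}
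The space $\Sigma_S$ is a simply connected noncompact Hausdorff surface. There are orientation preserving diffeomorphisms $\omega_S\colon\Sigma_S\to\R^2$ such that $f_S:=\omega_S\circ f\circ\omega_S^{-1}$ is a Borel function of $S$.
\end{claim}

\begin{proof}
Two distinct points are separated by open sets if they have different values of $t$, if they lie in a common chart, or if exactly one of them lies in some $H_q$. In the only remaining case, one point is on $L_q$ and the other is on $L^*_q$. They too are separated, since by (\ref{E:Y}) we have $Y_q(t,y)-y\to\infty$ uniformly as $t\nearrow q$. So $\Sigma_S$ is Hausdorff. It is not compact because $t$ is unbounded. If the charts $\Pi_q$ are added to $\Pi$ one at a time, each meets the union of the previous ones in a half-plane. So $\Sigma_S$ is simply connected by van Kampen's theorem.

Fix a countable family of compactly supported smooth functions on $\R^2$ whose differentials span every cotangent space. Place a copy of this family in each chart, and extend the functions by zero. This gives smooth functions $b_0,b_1,\dots$ on $\Sigma_S$. Enumerate the squares $[-N,N]^2$ of all charts, and let $m_n$ be the largest $C^n$ norm of $db_n\otimes db_n$ on the first $n+1$ of them. Then
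\[\gamma_S=\sum_n\frac{2^{-n}}{1+m_n}\,db_n\otimes db_n\]
is a smooth Riemannian metric, and its coefficients in each chart depend on $S$ in a Borel way. By the uniformization theorem there are a unique $R\in(0,\infty]$ and a unique orientation preserving conformal diffeomorphism
\[u\colon(\Sigma_S,\gamma_S)\to\{w\in\C:|w|<R\}\]
such that $u=0$ and $\partial u/\partial t=1$ at the origin of $\Pi$. Put $\omega_S=u/\sqrt{1-|u|^2/R^2}$.

To see that $f_S$ is Borel in $S$, represent $u$ by its expressions in the charts, which form a point of a countable power of $C^\infty(\R^2,\C)$. The conditions characterizing $(R,u,f_S)$ in terms of $S$ are Borel. Indeed, compatibility with the gluing, conformality, the normalization and the equation $f_S\circ\omega_S=\omega_S\circ f$ can be checked at the rational points of the charts. Bijectivity can be checked on the closed rational rectangles of the charts: their images lie in the disc, rectangles disjoint in $\Sigma_S$ have disjoint images, and every closed disc of radius less than $R$ about $0$ is covered by finitely many of the images. So the graph of $S\mapsto f_S$ is analytic, and this map is Borel.
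\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Surfaces}]
By Claim \ref{C:Plane}, we may work with $f$ on $\Sigma_S$ and $f'$ on $\Sigma_{S'}$.

(1) Suppose that $\Phi(t,y)=(\varphi(t),h_t(y))$ carries $S$ to $S'$ regularly. Write $q'=\varphi(q)$. Since $h_q$ fixes $0$ and maps the components of $S_q$ affinely onto those of $S'_{q'}$, we have
\begin{equation}\label{E:F}
F'_{q'}\circ h_q=F_q.
\end{equation}
Define $\Psi\colon\Sigma_S\to\Sigma_{S'}$ to be $\Phi$ on $\Pi$, and to send $(t,Y)\in\Pi_q$ with $t\geq q$ to $(\varphi(t),Y)\in\Pi'_{q'}$. This is a bijection with $\Psi\circ f=f'\circ\Psi$.

Continuity is in question only when a point of $L^*_q$ is approached from $t<q$. In the charts $\Pi_q$ and $\Pi'_{q'}$, the map $\Psi$ sends $(t,Y_q(t,y))$ to $(\varphi(t),Y'_{q'}(\varphi(t),h_t(y)))$. By (\ref{E:Y}), the second coordinate changes by
\[\big(F'_{q'}(h_t(y))-F_q(y)\big)+\big(\tau(q'-\varphi(t))-\tau(q-t)\big)+o(1)\]
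as $t\nearrow q$, uniformly in $y$. The first bracket tends to $0$ uniformly, by (\ref{E:F}) and periodicity. The second tends to $0$ because $\varphi$ is bi-Lipschitz. So $\Psi$ is continuous. Its inverse is obtained from $\Phi^{-1}$ in the same way, and is continuous as well. Finally, $\Psi$ preserves orientation because $\Phi$ does.

(2) Call $(p,\hat p)$ a {\bf singular pair} if there are points $p_n\to p$ and integers $k_n$ with $|k_n|\to\infty$ such that $f^{k_n}(p_n)\to\hat p$. This classical notion \cite{Kerekjarto,HT} is symmetric and invariant under conjugacy. The function $t$, the charts and the sets $H_q$ are all $f$-invariant, and $f$ is a translation in each chart. So the points of a singular pair have the same value of $t$, do not lie in a common chart, and do not lie in any $H_q$. Therefore one of them is on some $L_q$ and the other is on $L^*_q$.

Conversely, let $p$ be a point of $L_q$ or $L^*_q$, and approach it horizontally from the left in its chart. By (\ref{E:Y}), the second coordinate in the other of the charts $\Pi,\Pi_q$ tends to $\pm\infty$. Applying suitable powers of $f$ and passing to a subsequence, we see that $p$ belongs to a singular pair.

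The set of points that belong to singular pairs is thus $\bigcup_q(L_q\cup L^*_q)$. Its closure is $\Pi\cup\bigcup_qL^*_q$, and the interior of this closure is $\Pi$. Now let $\Psi$ be a conjugacy from $f$ to $f'$. It follows that $\Psi$ maps $\Pi$ onto $\Pi'$ and $\Q\times\R$ onto $\Q\times\R$. So it permutes the rational vertical lines. By continuity it maps every vertical line to a vertical line. Hence $\Psi|\Pi$ is a fibered homeomorphism $(t,y)\mapsto(\varphi(t),h_t(y))$ with $\varphi(\Q)=\Q$. Write $q'=\varphi(q)$. Since singular pairs are preserved, $\Psi$ maps $L^*_q$ onto the line $L^*_{q'}$ of $\Sigma_{S'}$.

Suppose that $F_q(y_1)=F_q(y_2)$. Choose $t_n\nearrow q$ such that $k_n=Y_q(t_n,y_1)$ is an integer. By (\ref{E:Y}), the two sequences $f^{-k_n}(t_n,y_1)$ and $f^{-k_n}(t_n,y_2)$ converge to the same point $(q,0)$ of $L^*_q$. Their images under $\Psi$ therefore converge to a common point of $L^*_{q'}$. In particular they eventually lie in $\Pi'\cap\Pi'_{q'}$, and
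\[Y'_{q'}\big(\varphi(t_n),h_{t_n}(y_2)\big)-Y'_{q'}\big(\varphi(t_n),h_{t_n}(y_1)\big)\longrightarrow0.\]
By (\ref{E:Y}), this difference also converges to $F'_{q'}(h_q(y_2))-F'_{q'}(h_q(y_1))$. So $h_q$ maps each interval on which $F_q$ is constant to an interval on which $F'_{q'}$ is constant. Applying the same argument to $\Psi^{-1}$, we conclude that $h_q(S_q+\Z)=S'_{q'}+\Z$. Thus $\Psi|\Pi$ carries $S$ to $S'$.
\end{proof}

\begin{thebibliography}{LeR05}

\bibitem[BK96]{BK}
H.~Becker and A.~S. Kechris.
\newblock {\em The Descriptive Set Theory of Polish Group Actions}.
\newblock London Mathematical Society Lecture Note Series 232, Cambridge University Press, 1996.

\bibitem[BL03]{BL}
F.~B\'eguin and F.~Le~Roux.
\newblock Ensemble oscillant d'un hom\'eomorphisme de Brouwer, hom\'eomorphismes de Reeb.
\newblock {\em Bulletin de la Soci\'et\'e Math\'ematique de France}, 131(2):149--210, 2003.

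\bibitem[Bro12]{Brouwer}
L.~E.~J. Brouwer.
\newblock Beweis des ebenen Translationssatzes.
\newblock {\em Mathematische Annalen}, 72:37--54, 1912.

\bibitem[BV20]{BV}
H.~Bruin and B.~Vejnar.
\newblock Classification of one dimensional dynamical systems by countable structures.
\newblock {\em arXiv:2006.14926}, 2020.

\bibitem[DG07]{DG}
L.~Ding and S.~Gao.
\newblock Graev metric groups and Polishable subgroups.
\newblock {\em Advances in Mathematics}, 213:887--901, 2007.

\bibitem[Din12]{Ding}
L.~Ding.
\newblock On surjectively universal Polish groups.
\newblock {\em Advances in Mathematics}, 231:2557--2572, 2012.

\bibitem[D\v{S}20]{DS}
W.~Dicks and Z.~\v{S}uni\'c.
\newblock Orders on trees and free products of left-ordered groups.
\newblock {\em Canadian Mathematical Bulletin}, 63:335--347, 2020.

\bibitem[FG22]{FG}
M.~Foreman and A.~Gorodetski.
\newblock Anti-classification results for smooth dynamical systems. Preliminary report.
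\newblock {\em arXiv:2206.09322}, 2022.

\bibitem[Gao08]{Gao}
S.~Gao.
\newblock {\em Invariant Descriptive Set Theory}.
\newblock CRC Press, 2008.

\bibitem[Hjo00]{Hjorth}
G.~Hjorth.
\newblock {\em Classification and Orbit Equivalence Relations}.
\newblock Mathematical Surveys and Monographs 75, American Mathematical Society, 2000.

\bibitem[HR57]{HR}
A.~Haefliger and G.~Reeb.
\newblock Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan.
\newblock {\em L'Enseignement Math\'ematique}, 3:107--125, 1957.

\bibitem[HT53]{HT}
T.~Homma and H.~Terasaka.
\newblock On the structure of the plane translation of Brouwer.
\newblock {\em Osaka Mathematical Journal}, 5:233--266, 1953.

\bibitem[Kec95]{Kechris}
A.~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Ker34]{Kerekjarto}
B.~von Ker\'ekj\'art\'o.
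\newblock \"Uber die fixpunktfreien Abbildungen der Ebene.
\newblock {\em Acta Scientiarum Mathematicarum (Szeged)}, 6:226--234, 1934.

\bibitem[KP24]{KP}
D.~Kulshreshtha and A.~Panagiotopoulos.
\newblock The homeomorphisms of the Sierpi\'nski carpet are not classifiable by countable structures.
\newblock {\em arXiv:2404.01472}, 2024.

\bibitem[LeR01]{LeRoux01}
F.~Le~Roux.
\newblock Il n'y a pas de classification bor\'elienne des hom\'eomorphismes de Brouwer.
\newblock {\em Ergodic Theory and Dynamical Systems}, 21:233--247, 2001.

\bibitem[LeR05]{LeRoux05}
F.~Le~Roux.
\newblock Structure des hom\'eomorphismes de Brouwer.
\newblock {\em Geometry \& Topology}, 9:1689--1774, 2005.

\bibitem[Pen25]{Peng}
B.~Peng.
\newblock Anti-classification results for conjugacy of diffeomorphisms on manifolds.
\newblock {\em arXiv:2505.09491}, 2025.

\bibitem[Sta83]{Stallings}
J.~R. Stallings.
\newblock Topology of finite graphs.
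\newblock {\em Inventiones Mathematicae}, 71:551--565, 1983.

\bibitem[Zie16]{Zielinski}
J.~Zielinski.
\newblock The complexity of the homeomorphism relation between compact metric spaces.
\newblock {\em Advances in Mathematics}, 291:635--645, 2016.

\end{thebibliography}

\end{document}
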